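\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A stacking proof that ribbon concordance is a partial order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a simpler proof of Agol's theorem that ribbon concordance partially orders knots. Given ribbon concordances in both directions between two knots, stack them alternately. A nontrivial element of the upper knot group that died in the first concordance would produce an infinite increasing chain of polynomial ideals. The proof uses neither the geometry of representation varieties nor the theorem of Gerstenhaber and Rothaus.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ and $J$ be oriented knots in $S^3$. A \emph{ribbon concordance} from $K$ to $J$ is a smooth, properly embedded, oriented annulus $C\subset S^3\times[0,1]$ with boundary $K\times\{1\}-J\times\{0\}$, on which the height function is Morse and has no critical point of index $2$. When one exists we write $K\geq J$. Throughout, $Y$ denotes the exterior of $C$. Its upper end $X^+$ is the exterior of $K$, and its lower end $X^-$ is the exterior of $J$.

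Gordon \cite{Gordon} introduced this relation, conjectured that it is antisymmetric, and proved this for a class of knots which includes the fibered ones. Agol \cite{Agol} settled the conjecture. His result has since been extended to ribbon homology cobordisms of $3$-manifolds \cite{FMZ, Huber, Ghanem} and to links \cite{Dunkerley}. The purpose of this note is to give a simpler proof of it.

\begin{theorem}[Agol]\label{order}
Ribbon concordance is a partial order on isotopy classes of knots.
\end{theorem}

We deduce this from the next statement, whose case $J=K$ is \cite[Theorem 1.2]{Agol}.

\begin{theorem}\label{ends}
Let $C$ be a ribbon concordance from $K$ to $J$, and suppose that also $J\geq K$. Then the inclusions of $X^+$ and $X^-$ into $Y$ induce isomorphisms of fundamental groups. Moreover, $Y$ is a relative $s$-cobordism.
\end{theorem}

Agol's proof compares the $SO(N)$ representation varieties of a self-concordance and of its two ends. It realizes one variety as an algebraic subset of another, obtains a polynomial surjection from the smaller to the larger by the Gerstenhaber--Rothaus theorem \cite{GR}, and shows that the two coincide by induction on the dimensions of their irreducible components.

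We make two simplifications. First, we compare no varieties. We follow one loop and one representation down an infinite stack of concordances, and contradict the Hilbert basis theorem directly. Second, we do not invoke the Gerstenhaber--Rothaus theorem, whose degree computation rests on Hopf's description of the cohomology of a compact Lie group. Because $S^3\times[0,1]$ is simply connected, the degree we need can be read off from a fiber with one point. Each of these arguments takes a few paragraphs and is given in full. We still use the residual finiteness of knot groups and Waldhausen's theorem on peripheral systems, as Gordon and Agol do.

In the conclusion we compare this proof with a shortened form of Agol's, and note what it says about descending chains of knots.

{\bf Attribution:} The idea of combining residual finiteness with a finiteness property of polynomial equations in $SO(N)$ is Agol's. Steps 2 and 3 below are essentially due to Gordon \cite{Gordon}, with a degree one argument as in \cite{FMZ}. Lemma \ref{extend} is a known consequence of \cite{GR} (see \cite[Proposition 2.1]{DLVW}), and the homotopy in its proof is that of Gerstenhaber and Rothaus; only the evaluation of the degree differs. Applying Hilbert's theorem to an infinite system of word equations in a linear group is a classical device; see \cite{BMR}.

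\section{Proof of the main theorems}

We take concordances to be products near their ends, so that they and their exteriors can be stacked. The following facts are standard.

\begin{enumerate}
\item[(H)] \emph{For some $k$, the exterior $Y$ of a ribbon concordance is built from a collar of $X^-$ by attaching $k$ $1$-handles and $k$ $2$-handles. The map $\pi_1(X^+)\to\pi_1(Y)$ is onto.} Indeed, a critical point of index $i$ on $C$ contributes an $(i+1)$-handle \cite[Section 6.2]{GS}, and there are as many minima as saddles since $\chi(C)=0$. Seen from $X^+$, the handles have index $2$ or $3$.

\item[(R)] \emph{Each nontrivial element of a knot group has nontrivial image under a homomorphism to some $SO(N)$.} Indeed, knot groups are residually finite \cite{Hempel}, and two copies of the regular representation embed a finite group in some $SO(N)$.

\item[(W)] \emph{Two oriented knots are isotopic if an isomorphism of their groups takes a meridian--longitude pair of one to a meridian--longitude pair of the other} \cite{Wald68}, \cite[Theorem 3.15]{BZ}.
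\end{enumerate}

We also use Lemma \ref{extend}, proved in the appendix: for any ribbon concordance, every homomorphism $\pi_1(X^-)\to SO(N)$ extends over $\pi_1(Y)$.

\begin{proof}[Proof of Theorem \ref{ends}]
Write $\iota_\pm\colon\pi_1(X^\pm)\to\pi_1(Y)$ for the maps induced by inclusion.

\medskip
\noindent\emph{Step 1: $\iota_+$ is an isomorphism.}
It is onto by (H). Suppose that an essential loop $c$ in $X^+$ is null-homotopic in $Y$. By (R), fix $N$ and $\rho\colon\pi_1(X^+)\to SO(N)$ with $\rho(c)\neq I$.

Choose a ribbon concordance $D$ from $J$ to $K$, and stack copies of $C$ and $D$ downwards:
\[
K\overset{C}{\geq}J\overset{D}{\geq}K\overset{C}{\geq}J\overset{D}{\geq}K\overset{C}{\geq}\cdots .
\]
For $n\geq1$, the first $2n$ pieces form a ribbon concordance from $K$ to $K$. Call its exterior $Y_n$, so that $Y_1\subset Y_2\subset\cdots$ all have upper end $X^+$. The lower end of $Y_n$ is another copy of $X^+$; let $c_n$ be the copy of $c$ in it. A copy of $Y$ lies just below this end, so $c_n$ is null-homotopic in $Y_{n+1}$.

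Fix generators $g_1,\dots,g_s$ for the group of the common upper end. By (H), the loop $c_n$ is freely homotopic in $Y_n$ to a word $w_n$ in these generators. By Lemma \ref{extend}, the copy of $\rho$ on the lower end of $Y_n$ extends to $\rho_n\colon\pi_1(Y_n)\to SO(N)$. This representation does not kill $c_n$. It does kill $c_1,\dots,c_{n-1}$, which are null-homotopic in $Y_n$. Neither statement depends on the base point, which we move to the upper end. So the tuple $A_n=(\rho_n(g_1),\dots,\rho_n(g_s))$ satisfies
\begin{equation}\label{triangle}
w_1(A_n)=\dots=w_{n-1}(A_n)=I,\qquad w_n(A_n)\neq I .
\end{equation}

Writing inverses as transposes, regard the entries of $w_j(A)-I$ as real polynomials in the $sN^2$ entries of a tuple $A$ of matrices. Let $\mathfrak a_n$ be the ideal generated by these polynomials for $j\leq n$. By \eqref{triangle}, the ideal $\mathfrak a_{n-1}$ vanishes at $A_n$ and $\mathfrak a_n$ does not. Thus $\mathfrak a_1\subsetneq\mathfrak a_2\subsetneq\cdots$, contradicting the Hilbert basis theorem.

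\medskip
\noindent\emph{Step 2: $\iota_-$ is an isomorphism.}
By (R), each nontrivial element of $\pi_1(X^-)$ survives in some representation to some $SO(N)$. That representation extends over $\pi_1(Y)$, so $\iota_-$ is injective.

The side boundary $C\times S^1\cong T^2\times[0,1]$ of $Y$ gives a homeomorphism $h\colon\partial X^-\to\partial X^+$. Join the base points of the two ends by an arc $\{p\}\times[0,1]$ in it. Then
\[
\theta=\iota_+^{-1}\iota_-\colon\pi_1(X^-)\to\pi_1(X^+)
\]
sends the class of each based loop $\gamma$ in $\partial X^-$ to the class of $h(\gamma)$. Knot exteriors are aspherical \cite{Papa}, so $h$ extends to a map $(X^-,\partial X^-)\to(X^+,\partial X^+)$ inducing $\theta$. This map has degree $\pm1$, since $h$ does. It therefore cannot lift to a connected cover with more than one sheet, so $\theta$ is onto. Hence $\iota_-$ is onto.

\medskip
\noindent\emph{Step 3: $Y$ is a relative $s$-cobordism.}
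(Theorem \ref{order} does not use this step.) Put $\pi=\pi_1(Y)$. By (H), the chain complex of $(Y,X^-)$ over $\mathbb Z\pi$ consists of one map $\partial\colon(\mathbb Z\pi)^k\to(\mathbb Z\pi)^k$, from degree $2$ to degree $1$. Since $\iota_-$ is onto, $H_1(Y,X^-;\mathbb Z\pi)=0$. So $\partial$ is onto, and $\partial\sigma=1$ for some module map $\sigma$. For each finite quotient $Q$ of $\pi$, linear algebra gives $\sigma\partial=1$ over $\mathbb ZQ$. The finitely many group elements occurring in the matrix $\sigma\partial-1$ stay distinct in some $Q$, so $\sigma\partial=1$ over $\mathbb Z\pi$.

Thus $H_*(Y,X^-;\mathbb Z\pi)=0$, and the dual complex gives $H_*(Y,X^+;\mathbb Z\pi)=0$. By Steps 1 and 2 and Whitehead's theorem, both inclusions are homotopy equivalences. They are simple because the Whitehead group of a knot group vanishes \cite{Wald78}. Finally, the side boundary of $Y$ is a product.
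\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Product annuli give reflexivity, and stacking gives transitivity. Suppose that $K\geq J\geq K$, and consider the isomorphism $\theta$ of Step 2. The homeomorphism $h$ takes the oriented meridian of $J$ to that of $K$, and oriented parallels of $J$ to oriented parallels of $K$. The longitude is the unique parallel lying in the commutator subgroup, so $\theta$ preserves it too. By (W), $J$ and $K$ are isotopic.

The statement for unoriented knots follows. If $K\geq J\geq K^r$, where $r$ denotes reversal, then reversing the annuli gives $K^r\geq J^r\geq K$, and so $K\geq J\geq K$ after all.
\end{proof}

\section{Conclusion}

Our description of Agol's proof refers to the arXiv version of \cite{Agol}, whose argument is also the one followed in \cite{FMZ}. Its algebraic lemma says that if $V\subseteq W$ are real algebraic sets and $\varphi\colon V\to W$ is a polynomial surjection, then $V=W$. This lemma has a short Noetherian proof: the chain $W\supseteq\varphi^{-1}(W)\supseteq\varphi^{-2}(W)\supseteq\cdots$ stabilizes, and applying $\varphi$ repeatedly gives $V=W$. We recall a simplification of this kind being credited to James Dix, whose thesis \cite{Dix} is on this subject, though we have not confirmed the attribution. In any case we claim no priority for replacing dimension by a chain condition.

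Even when shortened in this way, that proof must construct $V$, $W$ and $\varphi$, which involves compatible presentations and a polynomial change of coordinates between the two ends. It must also quote \cite{GR} for the surjectivity of $\varphi$. The stack makes both the construction and the lemma unnecessary, and the appendix removes the appeal to \cite{GR}.

We used only the handle decomposition in (H) and the simple connectivity of the ambient $4$-manifold. So the proof also covers strongly homotopy-ribbon concordances in a homotopy $S^3\times[0,1]$, as Agol's does (see \cite[Section 2]{AR}).

The periodicity of the stack served only to keep $N$ fixed. Take any chain $K_1\geq K_2\geq\cdots$ and any $N$. Then for all large $n$, every $SO(N)$ representation of the group of $K_n$ factors through the group of the $n$th concordance. Indeed, each exceptional $n$ supplies a loop and a representation which enlarge the ideal in Step 1. This does not answer Gordon's question of whether such chains are eventually constant \cite[Question 6.2]{Gordon}. The obstacle, already identified in \cite[Section 3]{Agol}, is that the $N$ provided by (R) may grow with $n$.

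\appendix

\section{A lemma on extending representations}

We need only the mod $2$ degree of a smooth self-map of a closed connected manifold \cite[Section 4]{Milnor}. It is the parity of the number of preimages of any regular value, and it is a homotopy invariant. In particular, a map of odd degree is onto.

\begin{lemma}\label{extend}
Let $Y$ be the exterior of a ribbon concordance, with lower end $X^-$. Every homomorphism $\rho\colon\pi_1(X^-)\to SO(N)$ factors through the map $\pi_1(X^-)\to\pi_1(Y)$ induced by inclusion.
\end{lemma}

\begin{proof}
By (H), $\pi_1(Y)$ is obtained from $\pi_1(X^-)$ by adding generators $x_1,\dots,x_k$ and relators $r_1,\dots,r_k$. Each $r_j$ is a word in the $x_i^{\pm1}$ and in elements of $\pi_1(X^-)$, which we call constants. Replacing the constants by their images under $\rho$ gives a smooth map
\[
\Phi=(r_1,\dots,r_k)\colon SO(N)^k\to SO(N)^k .
\]
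We must show that $\Phi$ takes the value $e=(I,\dots,I)$. Move each constant matrix to $I$ along any path in $SO(N)$. This is a homotopy from $\Phi$ to $\bar\Phi=(\bar r_1,\dots,\bar r_k)$, where $\bar r_j$ is $r_j$ with its constants erased.

The group $\Gamma=\langle x_1,\dots,x_k\mid\bar r_1,\dots,\bar r_k\rangle$ is obtained from $\pi_1(Y)$ by killing the image of $\pi_1(X^-)$. It is trivial, since killing just a meridian gives $\pi_1(S^3\times[0,1])=1$. Hence
\[
\bar\Phi^{-1}(e)=\operatorname{Hom}(\Gamma,SO(N))=\{e\}.
\]
Let $E_{ji}$ be the exponent sum of $x_i$ in $\bar r_j$. The derivative of $\bar\Phi$ at $e$ is the endomorphism $(v_i)_i\mapsto(\sum_iE_{ji}v_i)_j$ of $\mathfrak{so}(N)^k$. The square matrix $E$ presents the abelianization of $\Gamma$, which is zero, so $E$ is invertible. Thus $e$ is a regular value of $\bar\Phi$ with exactly one preimage. So $\bar\Phi$ and $\Phi$ have odd degree, and $\Phi$ is onto.
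\end{proof}

\end{document}
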